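\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\def\e{{\mathbb E}}
\def\p{{\mathbb P}}
\newcommand{\bbox}{\hfill $\Box$\medskip}
\newcommand{\proof}{\noindent {\it Proof:} }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{The best constant in the Beta approximation of the P\'olya-Eggenberger urn,
and in de Finetti's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W_n$ be the fraction of white balls among $n$ draws from a P\'olya-Eggenberger urn, and let $Z\sim{\cal B}(a,b)$ be its limit. We prove that for all $n,a$ and $b$ the Wasserstein distance between $W_n$ and $Z$ is at most $\e|a-(a+b)Z+V|/(2n)$, where $V$ is uniform on $[-1,1]$ and independent of $Z$, and that the ratio of the two sides tends to one. This determines the best constant in the bound of Goldstein and Reinert. More generally, for every exchangeable sequence of zeros and ones with mixing law on $(0,1)$, the supremum of $n$ times the Wasserstein distance equals its limit, which we compute. For the Arcsine approximation of the last zero of a simple random walk of length $2n$ the optimal bound is $9/(32n)$.
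\end{abstract}

\section{Introduction}

An urn starts with $\alpha$ white and $\beta$ black balls. At each step one ball is sampled at random and is returned together with $m$ new balls of its colour. Let $S_n$ count the white balls seen in the first $n$ steps, and set $a=\alpha/m$ and $b=\beta/m$. Then $W_n=S_n/n$ converges in law to the Beta distribution ${\cal B}(a,b)$, whose density on $(0,1)$ is $x^{a-1}(1-x)^{b-1}/B(a,b)$.

Goldstein and Reinert \cite{GR} proved that the Wasserstein distance $d_W$, recalled in (\ref{def:Wass}), between $W_n$ and its limit is at most $C(a,b)/n$ for an explicit $C(a,b)$, and that the order $1/n$ is correct. We find the smallest constant for which such a bound holds. Throughout, $V$ is uniform on $[-1,1]$ and independent of $Z$.

\begin{theorem}\label{thm:urn}
Let $a,b>0$ and $Z\sim{\cal B}(a,b)$. Then for every $n\ge1$,
\[
d_W(W_n,Z)\le\frac{K(a,b)}{n}\qquad\mbox{where}\qquad K(a,b)=\frac12\,\e\,|a-(a+b)Z+V|,
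\]
and $n\,d_W(W_n,Z)\to K(a,b)$ as $n\to\infty$. The constant satisfies
\begin{equation}\label{Kbounds}
K(a,b)\le\frac12\sqrt{\frac13+\frac{ab}{a+b+1}}\qquad\mbox{and}\qquad K(a,b)\le\frac{(a+1)(b+1)}{4(a+b+1)},
\end{equation}
with equality in the second inequality when $a\le1$ and $b\le1$.
\end{theorem}

Remark \ref{rem:compare} compares $K(a,b)$ with earlier constants.

The urn count $S_n$ has the law of a variable that is binomial with parameters $n$ and $Z$ given $Z$, and this is the only property of the urn that we use. So let $Z$ be any random variable in $(0,1)$, let $S_n$ be binomial$(n,Z)$ given $Z$, and again put $W_n=S_n/n$. This is the setting of de Finetti's theorem; mass at $0$ or $1$ is excluded only because it contributes nothing to the distance. Write $\eta(x)=x(1-x)$, let ${\cal G}$ be the set of continuously differentiable $G:[0,1]\to[0,1]$, and define
\begin{equation}\label{def:K}
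K(Z)=\sup_{G\in{\cal G}}\e\left[\eta(Z)G'(Z)+G(Z)(1-G(Z))\right].
\end{equation}
We call a density $f$ on $(0,1)$ {\em regular} if it is positive, continuously differentiable, and $\int_0^1\eta|f'|<\infty$. All Beta densities are regular.

\begin{theorem}\label{thm:general}
For every random variable $Z$ with values in $(0,1)$,
\[
\sup_{n\ge1}\,n\,d_W(W_n,Z)=\lim_{n\to\infty}n\,d_W(W_n,Z)=K(Z).
\]
This quantity is finite if and only if $Z$ has a density $f$ for which $\eta f$ is of bounded variation. If $Z$ has a regular density $f$, then
\begin{equation}\label{Krho}
K(Z)=\frac12\,\e\,|\rho(Z)+V|\qquad\mbox{where}\qquad\rho=\frac{(\eta f)'}{f}.
\end{equation}
\end{theorem}

The case $a=b=1/2$ concerns the simple symmetric random walk of length $2n$. Let $L_{2n}$ be the time of its last zero, $U_{2n}$ the number of its steps above the axis, and $R_{2n}$ the time at which it first reaches its final position. D\"obler \cite{DoArc} obtained the rate $1/n$ in the Arcsine approximation, and \cite{GR} gave the bound $27/(2n)+8/n^2$.

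\begin{theorem}\label{thm:arc}
If $Z$ has the Arcsine distribution ${\cal B}(1/2,1/2)$, then for every $n\ge1$
\[
d_W\left(\frac{L_{2n}}{2n},Z\right)\le\frac{9}{32n},
\]
and the ratio of the two sides tends to one. The same is true of $U_{2n}$ and $R_{2n}$.
\end{theorem}

The bound of \cite{GR} was obtained by Stein's method, which D\"obler \cite{Do15} also developed for the Beta law, using exchangeable pairs and smoother test functions. Its constant has since been lowered within Stein's method by Germain and Swan \cite{GS} and by Rapin and Swan \cite{RS}. The latter paper also treats the random walk, and gives a first order expansion for test functions with a Lipschitz second derivative. Janson \cite{Ja} proved the order $1/n$ in all minimal $L_p$ metrics and for any number of colours. For general mixing laws the closest work is that of Mijoule, Peccati and Swan \cite{MPS}, who proved upper and lower bounds of order $1/n$, with different constants, for smooth densities with $\int\eta|f'|<\infty$. Dolera and Favaro \cite{DF} studied the Kolmogorov distance.

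Two features of our results have classical counterparts. The uniform variable $V$ records the lattice, as in Esseen's mean central limit theorem \cite{Es}, and a weighted bounded variation condition of the same kind describes the $L_1$ saturation class of the Kantorovich polynomials \cite{Ma}. The main work here is to show that the limiting constant is a valid bound for every $n$. To do so we split each interval $[k/n,(k+1)/n]$ at the point $(k+1)/(n+1)$. On the left part we compare the two distribution functions at the power means of a uniform order statistic, and the right part follows by reflection. This reduces the problem to one inequality, Lemma \ref{lem:key}, in which the law of $Z$ does not appear.

\section{Characterizing equations and power means}

If $f$ is regular then $\eta f$ has limits at $0$ and $1$, and these vanish because $f$ is integrable. Integration by parts therefore gives the usual Stein identity
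\begin{equation}\label{stein}
\e[\eta(Z)G'(Z)+\rho(Z)G(Z)]=0\qquad\mbox{for all } G\in C^1[0,1].
\end{equation}
For the ${\cal B}(a,b)$ density $\rho(x)=a-(a+b)x$, and (\ref{stein}) is the characterizing equation used in \cite{GR} and \cite{Do15}.

We need some notation. Let $F$ and $F_n$ be the distribution functions of $Z$ and $W_n$. For $0\le k<n$ let $T_k\sim{\cal B}(k+1,n-k)$, the law of the $(k+1)$st smallest of $n$ independent uniform variables on $[0,1]$. Realizing $S_n$ as the number of these variables that fall below $Z$ gives the classical formula
\begin{equation}\label{order}
F_n(t)=\p(S_n\le k)=\e F(T_k)\qquad\mbox{for } k/n\le t<(k+1)/n.
\end{equation}
For a parameter $u\in(0,1)$ we always write
\[
p=1-u,\qquad r=2u-1,\qquad N=n+u,\qquad \psi(t)=\frac{t^r-1}{r},\qquad g_k=\left(\frac{\Gamma(k+1+r)}{k!}\right)^{1/r}.
\]
As $u$ will be integrated out, the value $u=1/2$ may be ignored. The function $\psi$ is increasing and $\psi(t)\le t-1$. The power mean $(\e T_k^r)^{1/r}$ equals $x_k=g_k/g_n$, so that
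\begin{equation}\label{powermean}
\e\psi(T_k/x)=\psi(x_k/x)\qquad\mbox{for } x>0.
\end{equation}
With $t_+$ and $t_-$ the positive and negative parts of $t$, define for $x\in(0,1)$
\[
\tau_k(x)=\min\left\{\e\psi(T_k/x)_+,\ \e\psi(T_k/x)_-\right\}\qquad\mbox{and}\qquad
\Phi(u,x)=\frac{2n}{N^2}\sum_{k=0}^{n-1}(n-k)\tau_k(x).
\]
By (\ref{powermean}) the minimum is given by the first entry when $x\ge x_k$, and by the second when $x\le x_k$. Since $T_k\le 1$ has density at most $n$,
\begin{equation}\label{taubound}
0\le\tau_k(x)\le\min\left\{\frac{1-x}{x},\ \frac{nx}{2u}\right\}.
\end{equation}
Finally, let ${\cal I}=\bigcup_{k=0}^{n-1}\,[k/n,(k+1)/(n+1))$ be the union of the left parts.

\begin{lemma}\label{lem:left}
Let $Z$ have a regular density $f$, and put $\kappa(x)=-xf'(x)/(2f(x))$. Then
\[
2n\int_{\cal I}(F-F_n)_+\le\e\int_0^12(\kappa(Z)-p)_+\,\Phi(u,Z)\,du.
\]
\end{lemma}

We prove Lemma \ref{lem:left} with the help of the following estimate. Bounds of this type for ratios of Gamma functions are well known, see for example \cite{Ke}.

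\begin{lemma}\label{lem:gamma}
The sequence $\delta_k=\log(g_k/(k+u))$, $k\ge0$, is decreasing, and $0\le\delta_k\le up/(6(k+u)^2)$. In particular $(k+u)/N\le x_k\le g_k/N$ for $0\le k<n$.
\end{lemma}

\proof For $k\ge1$ and $c=k+r/2>1/2$,
\[
\delta_{k-1}-\delta_k=\log\frac{c+1/2}{c-1/2}-\frac1r\log\frac{c+r/2}{c-r/2}
=\sum_{i\ge1}\frac{1-r^{2i}}{(2i+1)4^ic^{2i+1}}\ge0.
\]
As $1-r^{2i}\le i(1-r^2)=4iup$, the series is at most
\[
\frac{up}{6}\sum_{i\ge1}\frac{8i}{4^ic^{2i+1}}=\frac{up}{6}\left(\frac1{(k-1+u)^2}-\frac1{(k+u)^2}\right).
\]
Stirling's formula gives $\delta_k\to0$, and the claims follow on summing. \bbox

\noindent{\em Proof of Lemma \ref{lem:left}:} The derivative of $xf(x)\psi(t/x)$ in $x$ is $2(p-\kappa(x))f(x)\psi(t/x)-f(x)$. Hence for $t\in(0,1)$,
\[
F(x_k)-F(t)=-x_kf(x_k)\psi(t/x_k)+\int_{x_k}^t2(\kappa(x)-p)f(x)\psi(t/x)\,dx.
\]
Put $t=T_k$ and take expectations. The first term on the right has mean zero by (\ref{powermean}), and (\ref{taubound}) justifies Fubini's theorem for the second. Using Lemma \ref{lem:gamma} we obtain
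\[
F\left(\frac{k+u}{N}\right)-\e F(T_k)\le F(x_k)-\e F(T_k)=\e\left[2(\kappa(Z)-p)\tau_k(Z)\right].
\]
As $u$ runs over $(0,1)$, the point $t=(k+u)/N$ runs over the $k$th interval of ${\cal I}$, and $dt=(n-k)N^{-2}du$. Take positive parts, integrate, and sum over $k$, using (\ref{order}). \bbox

The signed integral over ${\cal I}$ can be found exactly. With $\{t\}$ the fractional part of $t$, let
\[
\sigma(t)=\{t\}(1-\{t\})\qquad\mbox{and}\qquad\phi(t)=\sigma(t)\left(\tfrac12-\{t\}\right).
\]
The function $\phi$ is odd and has period one, and $\phi'=1/2-3\sigma$. Set
\[
\nu=\frac1{6(n+1)}\qquad\mbox{and}\qquad
\Omega(x)=\frac{\eta(x)(1-2x)}{3(n+1)}-\frac{\phi(nx)}{3n}+\frac{n\,\phi((n+1)x)}{3(n+1)^2}.
\]
Then $\Omega(0)=0$, $\Omega(1-x)=-\Omega(x)$, and
\begin{equation}\label{Omegaprime}
\Omega'(x)=\nu-\frac{2\eta(x)}{n+1}+\sigma(nx)-\frac{n}{n+1}\,\sigma((n+1)x).
\end{equation}

\begin{lemma}\label{lem:signed}
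For every $Z$ with values in $(0,1)$,
\[
2n\int_{\cal I}(F_n-F)=\e[2\eta(Z)+\Omega'(Z)]-\nu.
\]
\end{lemma}

\proof The left side is $\e h(Z)-\e h(W_n)$ for $h(x)=2n\int_0^x{\bf 1}_{\cal I}$. On $[0,1)$ we have ${\bf 1}_{\cal I}(x)=1+\lfloor nx\rfloor-\lfloor(n+1)x\rfloor$, and so
\[
h(x)=nx+n\eta(x)+\sigma(nx)-\frac n{n+1}\,\sigma((n+1)x).
\]
In particular $h(W_n)=nW_n+n^2\eta(W_n)/(n+1)$. The claim follows from (\ref{Omegaprime}), since $\e W_n=\e Z$ and $\e\eta(W_n)=(1-1/n)\e\eta(Z)$. \bbox

\section{Bounds for the urn and for general mixtures}

Let ${\rm Lip}(1)$ denote the functions with Lipschitz constant at most one. We use both of the standard expressions for the Wasserstein distance,
\begin{equation}\label{def:Wass}
d_W(W_n,Z)=\sup_{h\in{\rm Lip}(1)}|\e h(W_n)-\e h(Z)|=\int_0^1|F_n-F|.
\end{equation}

\begin{remark}\label{rem:size}
{\rm For the Beta density $\eta f$ is unimodal, so $\frac12\e|\rho(Z)|=\max\eta f$. Jensen's inequality and the triangle inequality then give
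\[
0\le K(a,b)-\frac{a^ab^b}{(a+b)^{a+b}B(a,b)}\le\frac14.
\]
In particular $K(a,a)\sim\frac12\sqrt{a/\pi}$ as $a\to\infty$.}
\end{remark}

\begin{remark}\label{rem:compare}
{\rm When $a=b=1$ the constant of \cite[Theorem 1.1]{GR} is $21/2$ and that of \cite{MPS} is about $1.89$, while $K(1,1)=1/3$. When $a=b\to\infty$ the first of these grows like $4a^2$, and the second is asymptotic to $2K(a,a)$. By Theorem \ref{thm:urn}, no constant smaller than $K(a,b)$ is valid for any choice of the parameters, even if the bound is required only for large $n$.}
\end{remark}

For $\kappa\ge0$ and $x\in(0,1)$ define
\[
D(\kappa,x)=\int_0^12(\kappa-p)_+\left[\Phi(u,x)-(1-x)^2\right]du+\frac{2\kappa\,\Omega(x)}{x}.
\]
The next proof invokes Lemma \ref{lem:key} below, which states that $D\le\nu$ when $n\ge2$. From now on we write $y=1-x$.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:general}.}
{\em The formula (\ref{Krho}).} Let $f$ be regular. By (\ref{stein}) the expectation in (\ref{def:K}) is $\e[G(Z)(1-G(Z)-\rho(Z))]$. For real $t$ the maximum of $c(1-c-t)$ over $c\in[0,1]$ is $\frac12(\e|t+V|-t)$, and the maximizer is continuous in $t$. A continuous function from $(0,1)$ to $[0,1]$ is a pointwise limit of members of ${\cal G}$, and $\e\rho(Z)=0$. Hence (\ref{Krho}) follows by dominated convergence.

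\medskip
{\em The upper bound.} For $n=1$ we have $d_W(W_1,Z)\le\e|W_1-Z|=2\e\eta(Z)\le K(Z)$, by the choice $G(x)=x$. Let $n\ge2$, and suppose first that $Z$ has a regular density. Let ${\cal I}^c=[0,1]\setminus{\cal I}$. As $\int_0^1(F_n-F)=0$,
\[
d_W(W_n,Z)=2\int_{\cal I}(F-F_n)_++2\int_{{\cal I}^c}(F_n-F)_++2\int_{\cal I}(F_n-F).
\]
The map $x\mapsto1-x$ exchanges ${\cal I}$ and ${\cal I}^c$ up to endpoints. We may therefore apply Lemma \ref{lem:left} to $Z$ for the first term and to $1-Z$ for the second, and Lemma \ref{lem:signed} for the third. With $\tilde\kappa(x)=yf'(x)/(2f(x))$ this gives
\begin{align}
n\,d_W(W_n,Z)\le{}&\e\int_0^1\left[2(\kappa(Z)-p)_+\Phi(u,Z)+2(\tilde\kappa(Z)-p)_+\Phi(u,1-Z)\right]du\nonumber\\
&+\e[2\eta(Z)+\Omega'(Z)]-\nu.\label{upper}
\end{align}

The constant has a parallel decomposition. At a fixed $x$ we have $\rho=1-2x-2y\kappa=1-2x+2x\tilde\kappa$. Substituting $t=uy$ on $[0,y]$ and $t=1-ux$ on $[y,1]$,
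\begin{align*}
\frac12\int_0^1|2t-1-\rho|\,dt&=\int_0^1\left[y^2|\kappa-p|+x^2|\tilde\kappa-p|\right]du\\
&=\int_0^1\left[2(\kappa-p)_+y^2+2(\tilde\kappa-p)_+x^2\right]du+\eta(x)+\frac{(1-2x)\rho}{2}.
\end{align*}
At $x=Z$ the left side has mean $K(Z)$, and by (\ref{stein}) the last two terms together have mean $2\e\eta(Z)$. Also $\Omega/\eta$ is bounded, so
\[
\e\Omega'(Z)=-\int_0^1\Omega f'=\e\left[\frac{2\kappa(Z)_+\Omega(Z)}{Z}+\frac{2\tilde\kappa(Z)_+\Omega(1-Z)}{1-Z}\right].
\]
Since $\kappa$ and $\tilde\kappa$ have opposite signs, subtracting $K(Z)$ from (\ref{upper}) yields
\[
n\,d_W(W_n,Z)-K(Z)\le\e\left[D(\kappa(Z),Z){\bf 1}_{\{f'(Z)\le0\}}+D(\tilde\kappa(Z),1-Z){\bf 1}_{\{f'(Z)>0\}}\right]-\nu,
\]
which is at most zero by Lemma \ref{lem:key}.

For general $Z$ let $\ell_t(x)=xe^t/(1-x+xe^t)$ and $Z_i=\ell_{\xi/i}(Z)$, where $\xi$ is an independent standard normal variable. Then $\log(Z_i/(1-Z_i))$ is the sum of $\log(Z/(1-Z))$ and $\xi/i$, so it has a positive smooth density with integrable derivative. Hence $Z_i$ has a regular density. As $\eta\,\ell_t'=\eta\circ\ell_t$ and $G\circ\ell_t\in{\cal G}$ for $G\in{\cal G}$, conditioning on $\xi$ in (\ref{def:K}) shows that $K(Z_i)\le K(Z)$. For fixed $n$ the distance (\ref{def:Wass}) is continuous under weak convergence of the mixing law. Letting $i\to\infty$ gives $n\,d_W(W_n,Z)\le K(Z)$.

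\medskip
{\em The lower bound.} Let $G\in{\cal G}$ and $H(x)=\int_0^xG$. Let $H_n$ be the continuous function that agrees with $H$ at the points $k/n$ and, between consecutive ones, has first slope $0$ and then slope $1$. Then $H_n\le H$ and $2H_n(x)-x$ is in ${\rm Lip}(1)$. Since $\e W_n=\e Z$,
\begin{equation}\label{lower}
n\,d_W(W_n,Z)\ge2n\,\e[H(W_n)-H(Z)]+2n\,\e[H(Z)-H_n(Z)].
\end{equation}
By Voronovskaya's theorem \cite{Lo}, for $H\in C^2[0,1]$ we have $2n(\e[H(W_n)|Z=x]-H(x))\to\eta(x)H''(x)$ uniformly in $x$. So the first term in (\ref{lower}) tends to $\e[\eta(Z)G'(Z)]$, while the second is nonnegative. If $\sup_{\cal G}\e[\eta(Z)G'(Z)]=\infty$, it follows that $n\,d_W(W_n,Z)\to\infty=K(Z)$.

This supremum is finite exactly when the distributional derivative of the measure $\eta\,dF$ is a finite signed measure, that is, when $Z$ has a density $f$ with $\eta f$ of bounded variation. This proves the criterion for $K(Z)<\infty$. In that case the Riemann-Lebesgue lemma shows that $(Z,\{nZ\})$ converges in law to $Z$ paired with an independent uniform variable on $[0,1]$. Uniformly in $x$,
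\[
n(H(x)-H_n(x))=\min\left\{G(x)\{nx\},\ (1-G(x))(1-\{nx\})\right\}+O(1/n),
\]
so the second term in (\ref{lower}) tends to $\e[G(Z)(1-G(Z))]$. Taking the supremum over $G$ gives $\liminf n\,d_W(W_n,Z)\ge K(Z)$. \bbox

\noindent{\bf Proof of Theorem \ref{thm:urn}.} The urn count has the beta-binomial law
\begin{equation}\label{betabin}
\p(S_n=k)=\binom nk\frac{B(a+k,b+n-k)}{B(a,b)}=\binom nk\e[Z^k(1-Z)^{n-k}],
\end{equation}
so Theorem \ref{thm:general} applies with $\rho(x)=a-(a+b)x$. Here $\e\rho(Z)^2=ab/(a+b+1)$ and $\e V^2=1/3$, and the Cauchy-Schwarz inequality gives the first bound in (\ref{Kbounds}). The second follows from $\e|t+V|\le(1+t^2)/2$. This is an equality when $|t|\le1$, and $|\rho|\le\max(a,b)$. \bbox

It remains to bound $D$. The sum defining $\Phi$ will be reduced to a single function of one variable, which we estimate first. For $w>0$ let
\begin{equation}\label{def:jsd}
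j=\lfloor w-u\rfloor+1,\qquad s=\{w-u\},\qquad d=1-s=j+u-w,
\end{equation}
and abbreviate $\sigma=\sigma(w-u)=sd$ and $\phi=\phi(w-u)$. Define
\[
Y(w)=\frac{j\,\psi(g_j/w)-d}{u}\qquad\mbox{and}\qquad Q(w)=wY(w)+\sigma.
\]

\begin{lemma}\label{lem:Q}
If $w\ge3/7$ then $Q(w)\le p/3-p(2s-1)_+/6$.
\end{lemma}

\proof If $j=0$ then $u=w+d$, so $d\le4/7$ and $Q=pd^2/u\le pd^2/(d+3/7)$. The convex function $d^2/(d+3/7)$ is at most $1/3-(1-2d)_+/6$ at $d=0$, $1/2$ and $4/7$, and hence on $[0,4/7]$.

Now fix $j\ge1$, put $z=j+u$, and extend $Q$ by continuity from $[z-1,z)$ to $[z-1,z]$. Differentiation gives $wY'+rY=2s-1$, and therefore
\begin{equation}\label{Qode}
wQ'=2p(Q-\sigma).
\end{equation}
By Lemma \ref{lem:gamma}, $\psi(g_j/z)\le\delta_je^{\delta_j}\le\delta_j(1+2\delta_j)$, so
\begin{equation}\label{Qend}
Q(z)\le\frac{pj}{6z}\left(1+\frac{up}{3z^2}\right)\le
\begin{cases}p(1+p)/12&\mbox{if } j=1,\\ p/6&\mbox{if } j\ge2,\end{cases}
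\end{equation}
where for $j=1$ we used $(1+p)(1+u)=2+up$. We compare $Q$ with
\[
\overline Q=\frac p3-\frac{p\theta}{4}(1-d^2)^2,\qquad\mbox{where $\theta=1-p/3$ if $j=1$, and $\theta=2/3$ if $j\ge2$.}
\]
Inequality (\ref{Qend}) says that $Q(z)\le\overline Q(z)$. We claim that $w\overline Q'\le2p(\overline Q-\sigma)$. Given this, (\ref{Qode}) shows that $w^{-2p}(\overline Q-Q)$ is decreasing, so $Q\le\overline Q$ on $[z-1,z]$. The lemma then follows from $\theta\ge2/3$ and $(1-d^2)^2\ge(1-2d)_+=(2s-1)_+$.

As $w=j+s-p$, the claim is equivalent to
\begin{equation}\label{barrier}
\theta\left[(j+s)(2-s)\sigma-p\chi\right]\ge2\sigma-\frac{2p}3\qquad\mbox{where}\qquad\chi=d(1-d^2)+\frac{(1-d^2)^2}{2}.
\end{equation}
The function $\chi-\sigma/8-1/2=\frac78d(1-d)-d^3+\frac12d^4$ has second derivative at most $-7/4$ on $[0,1]$. At $d=1/3$ its value is $53/324$ and its slope is $7/216$, so it never exceeds $\frac{53}{324}+\frac27(\frac7{216})^2<\frac16$. Thus $\chi\le2/3+\sigma/8\le1$.

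For $j\ge2$, (\ref{barrier}) follows from $(j+s)(2-s)\ge3$ and $\chi\le1$. For $j=1$ we have $(1+s)(2-s)=2+\sigma$. Using $1/\theta\ge1+p/3$ and $\sigma\le1/4$, the difference of the two sides of (\ref{barrier}), divided by $\theta$, is
\[
\sigma^2-p\chi+\frac{2p}{3\theta}(1-\sigma)\ge\sigma^2-\frac{19}{24}\,p\sigma+\frac{p^2}6.
\]
This is nonnegative because $(19/24)^2<2/3$. \bbox

\begin{lemma}\label{lem:Phi}
Let $n\ge2$ and $x\in(0,1)$, and put $\lambda=n^2/N^2$ and $w=Nx$. Then $\Phi(u,x)\le\lambda nx/u$. If $nx\ge3/7$, then
\[
nx\,\Phi(u,x)\le\lambda\left[nxy^2+J+y\left(\frac16-\sigma\right)+\frac{2\phi}{3N}\right]
\qquad\mbox{where}\qquad J=\frac y6-\frac{uy^3}3+\frac{px}3.
\]
\end{lemma}

\proof The densities of the $T_k$, weighted by $n-k$, sum to $n(n-(n-1)t)$. Hence
\begin{equation}\label{summinus}
2\sum_{k=0}^{n-1}(n-k)\,\e\psi(T_k/x)_-=\frac{n^2x}{u}-\frac{n(n-1)x^2}{1+2u},
\end{equation}
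which gives the first assertion.

Let $j,s,d$ be as in (\ref{def:jsd}), and note that $0\le j\le n$. For $k\ge j$ we use $\tau_k(x)\le\e\psi(T_k/x)_-$. For $k<j$, by (\ref{powermean}) and Lemma \ref{lem:gamma},
\[
\tau_k(x)\le\e\psi(T_k/x)_+\le\e\psi(T_k/x)_-+\psi(g_k/w).
\]
From $(k+1)g_{k+1}^r=(k+1+r)g_k^r$ and induction on $j$,
\[
\sum_{k<j}\psi(g_k/w)=\frac{j(\psi(g_j/w)-1)}{2u},\qquad
\sum_{k<j}k\,\psi(g_k/w)=\frac{j(j-1)(2\psi(g_j/w)-1)}{2(1+2u)}.
\]
Put $q=uy$ and $\zeta=nx-j=q-d$. Combining these sums with (\ref{summinus}) and $j\psi(g_j/w)=uY+d$,
\begin{equation}\label{sumtau}
2\sum_{k=0}^{n-1}(n-k)\tau_k(x)\le\frac{n\zeta}u-\frac{n(n-1)x^2-j(j-1)}{1+2u}+\frac{n+2u(n-j+1)}{u(1+2u)}\,(uY+d).
\end{equation}
We have the identities $1+2q-x=y(1+2u)$ and
\begin{align*}
n(n-1)x^2-j(j-1)&=nx(y+2\zeta)-\zeta(1+\zeta),\\
n+2u(n-j+1)&=n(1+2q)+2u(1+\zeta)=N(1+2q)+u(2s-1),\\
(1+\zeta)(\zeta+2d)&=q(1+q)+\sigma.
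\end{align*}
With these, the right side of (\ref{sumtau}) equals
\[
ny^2+\frac{q(1+q)+\sigma+[N(1+2q)+u(2s-1)]\,Y}{1+2u}.
\]
Multiply by $x$ and substitute $NxY=Q-\sigma$. The factor $1+2q+u(2s-1)/N$ that multiplies $Q$ is positive, and is at least one when $s\ge1/2$. Lemma \ref{lem:Q} and $2\phi=-(2s-1)\sigma$ therefore give
\begin{align*}
\frac{nx\,\Phi(u,x)}{\lambda}\le{}&nxy^2-y\sigma+\frac{2\phi}{3N}+\frac{xq(1+q)+(1+2q)p/3}{1+2u}\\
&+\frac p{1+2u}\left[\frac{(2s-1)(u+\sigma)}{3N}-\frac{(2s-1)_+}6\right].
\end{align*}
The last bracket is at most zero since $2(u+\sigma)\le N$. The proof is completed by the identity
\[
\frac{xq(1+q)+(1+2q)p/3}{1+2u}=J+\frac y6-\frac{upx(1+x^2)}{3(1+2u)}.
\]
\bbox

\begin{lemma}\label{lem:key}
For all $n\ge2$, $\kappa\ge0$ and $x\in(0,1)$ we have $D(\kappa,x)\le\nu$.
\end{lemma}

\proof We integrate in $p=1-u$, so that $\lambda=n^2/(n+1-p)^2$. For $\kappa\le1$ we have $\int_0^\kappa\lambda\,dp=n^2\kappa/((n+1)(n+1-\kappa))$, whence
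\begin{equation}\label{lambdaint}
\int_0^\kappa\lambda\,dp\le\frac{n\kappa}{n+1}\qquad\mbox{and}\qquad\int_0^\kappa(1-\lambda)\,dp\le\frac{\kappa(2-\kappa)}{n+1}.
\end{equation}
We distinguish three cases.

\medskip
{\bf Case 1.} $\kappa\le1$ and $nx\le3/7$. For $t\le x<1/(n+1)$ the last two terms in the formula (\ref{Omegaprime}) for $\Omega'(t)$ add up to $nt^2$. As $(n+2)x\le6/7$,
\[
\frac{\Omega(x)}x=\nu+\frac1{n+1}\left[\frac{(nx)^2}3-x\left(1-\frac{(n+2)x}3\right)\right]\le\frac{3\nu}2-\frac{5x}{7(n+1)}.
\]
By $\kappa-p\le\kappa u$, the first part of Lemma \ref{lem:Phi} and (\ref{lambdaint}), the integral in $D$ is at most
\[
\kappa^2\left(\frac{2n^2x}{n+1}-y^2\right)=\kappa^2\left(2nx-1+\frac{2x}{n+1}-x^2\right).
\]
Using $\kappa^2\le\kappa$, $n+1\ge3$ and $\nu\le1/18$, we obtain
\[
D(\kappa,x)\le\kappa^2\left(-\frac17+\frac{4x}{21}-x^2\right)+3\kappa\nu\le-\frac{\kappa^2}8+3\kappa\nu\le18\nu^2\le\nu.
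\]

\medskip
{\bf Case 2.} $\kappa\le1$ and $nx\ge3/7$. Put $\epsilon=1/n$, so that $\epsilon\le1/2$ and $\epsilon\le7x/3$. We first remove the oscillating terms. With $q=uy$ we have $w-u=nx-q$. The function $\Theta(p)=\frac13[\lambda\phi(nx-q)-\phi(nx)]$ satisfies
\[
\Theta'(p)=\lambda\left[y\left(\frac16-\sigma\right)+\frac{2\phi}{3N}\right]\qquad\mbox{and}\qquad
n\Omega(x)=\frac{xy(y-x)}{3(1+\epsilon)}+\Theta(0).
\]
When Lemma \ref{lem:Phi} is inserted in $nxD$, these terms contribute
\[
\int_0^\kappa2(\kappa-p)\Theta'(p)\,dp+2\kappa\Theta(0)=2\int_0^\kappa\Theta(p)\,dp.
\]
The integral of $3\sigma(t)-1/2$ over an interval of length $q$ is largest when the interval is centred at $1/2$, so $\phi(nx-q)-\phi(nx)\le(q-q^3)/4$. Also $-\phi(nx)\le nx/16$, because $(1-t)(t-1/2)\le1/16$. Hence
\[
2\Theta(p)\le\frac{\lambda(q-q^3)}6+\frac{(1-\lambda)nx}{24}.
\]
Let $I=2(\kappa-p)J+(q-q^3)/6$ and $h=\kappa(2-\kappa)/24-1/6$. With (\ref{lambdaint}) we arrive at
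\[
nx(D-\nu)\le\int_0^\kappa\lambda\left[2(\kappa-p)nxy^2+I\right]dp-\kappa^2nxy^2+\frac x{1+\epsilon}\left[\frac23\kappa y(y-x)+h\right].
\]
The integrand is nonnegative, as $nxy^2+J\ge(3/7-1/3)y^2$. By convexity in $p$ we have $(1+\epsilon)^2\lambda\le1+\epsilon(2+\epsilon)p$. Therefore
\begin{align}
(1+\epsilon)^2nx(D-\nu)\le{}&\int_0^\kappa I\,dp+\epsilon(2+\epsilon)\int_0^\kappa pI\,dp-(2+\epsilon)xy^2\left(\kappa^2-\frac{\kappa^3}3\right)\nonumber\\
&+(1+\epsilon)x\left[\frac23\kappa y(y-x)+h\right].\label{poly}
\end{align}

It remains to show that this polynomial is at most zero. The two integrals are
\begin{align*}
\int_0^\kappa I\,dp&=-y^3\,\frac{\kappa^3(4-3\kappa)}{72}+(2xy^2+x^2y)\left(\frac\kappa6+\frac{\kappa^2}{12}\right)+\frac{x\kappa^3}9,\\
\int_0^\kappa pI\,dp&=y^3\,\frac{\kappa^3(20-25\kappa+12\kappa^2)}{360}+(2xy^2+x^2y)\frac{\kappa^2}{12}+\frac{x\kappa^4}{18}.
\end{align*}
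The second is nonnegative, so we may replace $\epsilon(2+\epsilon)$ by $5\epsilon/2$. Writing $x=xy^2+2x^2y+x^3$, we find that (\ref{poly}) is at most $\sum_{i=0}^3(A_i+\epsilon B_i)x^iy^{3-i}$, where
\begin{align*}
A_0&=-\tfrac1{72}\kappa^3(4-3\kappa),&B_0&=\tfrac1{144}\kappa^3(20-25\kappa+12\kappa^2),\\
A_1&=-\tfrac16+\tfrac{13}{12}\kappa-\tfrac{15}8\kappa^2+\tfrac79\kappa^3,&
B_1&=-\tfrac16+\tfrac34\kappa-\tfrac58\kappa^2+\tfrac13\kappa^3+\tfrac5{36}\kappa^4,\\
A_2&=-\tfrac13-\tfrac13\kappa+\tfrac29\kappa^3,&B_2&=-\tfrac13-\tfrac12\kappa+\tfrac18\kappa^2+\tfrac5{18}\kappa^4,\\
A_3&=h+\tfrac19\kappa^3,&B_3&=h+\tfrac5{36}\kappa^4.
\end{align*}
As $h\le-1/8$, we have $A_3+\epsilon B_3\le(\epsilon-1)/72<0$. The function $\kappa(20-25\kappa+12\kappa^2)$ is increasing, so $B_0\le7\kappa^2/144$, and $\epsilon\le7x/3$ gives $\epsilon B_0y^3\le\kappa^2xy^2/8$. It thus suffices to prove
\begin{equation}\label{form}
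A_0y^2+C_1xy+C_2x^2\le0\qquad\mbox{where}\quad C_1=A_1+\frac{\kappa^2}8+\epsilon B_1,\quad C_2=A_2+\epsilon B_2.
\end{equation}
This expression is affine in $\epsilon$, so we need only consider $\epsilon=0$ and $\epsilon=1/2$. We claim the following upper bounds.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}\hline
$\epsilon$ & range of $\kappa$ & $A_0\le$ & $C_1\le$ & $C_2\le$\\ \hline
$0$ & $[0,1/3]$ & $-\kappa^4/8$ & $\kappa^2/3$ & $-1/3$\\ \hline
$1/2$ & $[0,1/3]$ & $-\kappa^4/8$ & $\kappa^2/2$ & $-1/2$\\ \hline
$0$ & $[1/3,1]$ & $-\kappa^2/72$ & $\kappa/8$ & $-1/3$\\ \hline
$1/2$ & $[1/3,1]$ & $-\kappa^2/72$ & $3\kappa/16$ & $-13/20$\\ \hline
\end{tabular}
\end{center}

\noindent In each row the square of the middle bound is at most four times the product of the other two, which gives (\ref{form}).

The bounds on $A_0$ follow from $4-3\kappa\ge9\kappa$ on $[0,1/3]$ and $\kappa(4-3\kappa)\ge1$ on $[1/3,1]$. Since $C_2$ is convex in $\kappa$, its bounds follow by evaluation at the endpoints. For $C_1$ and $\kappa\le1/3$, the inequalities $\kappa^3\le\kappa^2/3$ and $\kappa^4\le\kappa^2/9$ give
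\begin{align*}
C_1-\tfrac13\kappa^2&\le-\tfrac16+\tfrac{13}{12}\kappa-\tfrac95\kappa^2&&\mbox{if }\epsilon=0,\\
C_1-\tfrac12\kappa^2&\le-\tfrac14+\tfrac{35}{24}\kappa-\tfrac{11}5\kappa^2&&\mbox{if }\epsilon=1/2,
\end{align*}
and both quadratics have negative discriminant. For $\kappa\ge1/3$ we use the identities
\begin{align*}
C_1-\tfrac18\kappa&=-\tfrac23(1-\kappa)(\kappa-\tfrac12)^2+\tfrac1{72}\kappa\,[9-30\kappa+8\kappa^2]&&\mbox{if }\epsilon=0,\\
C_1-\tfrac3{16}\kappa&=-(1-\kappa)(\kappa-\tfrac12)^2+\tfrac1{144}\kappa\,[3-9\kappa-8\kappa^2+10\kappa^3]&&\mbox{if }\epsilon=1/2.
\end{align*}
The polynomials in square brackets are convex on $[1/3,1]$ and negative at both endpoints. This completes Case 2.

\medskip
{\bf Case 3.} $\kappa>1$. Here $D(\kappa,x)=D(1,x)+2(\kappa-1)M(x)$, where
\[
M(x)=\int_0^1\Phi(u,x)\,du-y^2+\frac{\Omega(x)}x.
\]
Cases 1 and 2 give $D(1,x)\le\nu$ for all $x$, so it suffices to show that $M\le0$. The function $\tau_k$ is continuous. For $x\ne x_k$, differentiation and Lemma \ref{lem:gamma} give
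\[
x\tau_k'(x)+r\tau_k(x)=\p(T_k\le x)-{\bf 1}_{\{x_k<x\}}\ge\p(T_k\le x)-{\bf 1}_{\{(k+u)/N<x\}}.
\]
Together with (\ref{taubound}), the equality shows that $\tau_k$ is locally Lipschitz on $(0,1)$, uniformly in $u$. Multiply by $2n(n-k)/N^2$, sum over $k$ and integrate over $u$. After the substitution $t=(k+u)/N$, the right side becomes $2n\int_{\cal I}(F-F_n)$ for the mixing law concentrated at $x$. By Lemma \ref{lem:signed}, for almost every $x$,
\[
x\frac{d}{dx}\int_0^1\Phi(u,x)\,du+\int_0^1r\,\Phi(u,x)\,du\ge\nu-2\eta(x)-\Omega'(x).
\]
Consequently
\[
xM'(x)-M(x)\ge\nu-\int_0^12u\,\Phi(u,x)\,du+y^2-\frac{2\Omega(x)}x=\nu-D(1,x)\ge0,
\]
and $M(x)/x$ is increasing. By (\ref{taubound}) and $\Omega(1)=0$ it tends to zero as $x\uparrow1$. Hence $M\le0$. \bbox

\section{The best constant for the Arcsine law}

\noindent{\bf Proof of Theorem \ref{thm:arc}.} The variables $L_{2n}$, $U_{2n}$ and $R_{2n}$ have the same distribution, see \cite[Chapter III]{Fe}, namely
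\[
\p(L_{2n}=2k)=4^{-n}\binom{2k}k\binom{2n-2k}{n-k}=\frac{\Gamma(k+1/2)\,\Gamma(n-k+1/2)}{\pi\,k!\,(n-k)!},\qquad0\le k\le n.
\]
This is (\ref{betabin}) with $a=b=1/2$, so $L_{2n}/(2n)$ has the law of $W_n$ for these parameters. Theorem \ref{thm:urn} now gives both the bound and the limit, with
\[
K(1/2,1/2)=\frac{(3/2)^2}{4\cdot2}=\frac9{32}.
\]
\bbox

\begin{thebibliography}{99}

\bibitem{DoArc} D\"obler, C. (2012). A rate of convergence for the arcsine law by Stein's method. Preprint.

\bibitem{Do15} D\"obler, C. (2015). Stein's method of exchangeable pairs for the Beta distribution and generalizations. {\em Electron. J. Probab.} {\bf 20}, no. 109.

\bibitem{DF} Dolera, E. and Favaro, S. (2020). Rates of convergence in de Finetti's representation theorem, and Hausdorff moment problem. {\em Bernoulli} {\bf 26}, 1294--1322.

\bibitem{Es} Esseen, C.-G. (1958). On mean central limit theorems. {\em Kungl. Tekn. H\"ogsk. Handl. Stockholm} {\bf 121}.

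\bibitem{Fe} Feller, W. (1968). {\em An Introduction to Probability Theory and Its Applications}, Vol. I, 3rd ed. Wiley, New York.

\bibitem{GS} Germain, G. and Swan, Y. (2023). One-dimensional Stein's method with bespoke derivatives. arXiv:2310.03190.

\bibitem{GR} Goldstein, L. and Reinert, G. (2013). Stein's method for the Beta distribution and the P\'olya-Eggenberger urn. {\em J. Appl. Probab.} {\bf 50}, 1187--1205. arXiv:1207.1460.

\bibitem{Ja} Janson, S. (2019). Rate of convergence for traditional P\'olya urns. arXiv:1911.09569.

\bibitem{Ke} Kershaw, D. (1983). Some extensions of W. Gautschi's inequalities for the gamma function. {\em Math. Comp.} {\bf 41}, 607--611.

\bibitem{Lo} Lorentz, G. G. (1986). {\em Bernstein Polynomials}, 2nd ed. Chelsea, New York.

\bibitem{Ma} Maier, V. (1978). The $L_1$ saturation class of the Kantorovi\v{c} operator. {\em J. Approx. Theory} {\bf 22}, 223--232.

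\bibitem{MPS} Mijoule, G., Peccati, G. and Swan, Y. (2016). On the rate of convergence in de Finetti's representation theorem. arXiv:1601.06606.

\bibitem{RS} Rapin, F. and Swan, Y. (2026). Representations of solutions to Stein equations and their derivatives over their support. arXiv:2609.17881.

\end{thebibliography}
\end{document}
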